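\documentclass[10pt,leqno]{amsart}
\usepackage[letterpaper,textwidth=6.2truein,textheight=8.6truein,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title[Midpoint Identities and Uniform Ball Coverings]
{Midpoint Identities and Uniform Ball Coverings for Spaces of Operators
into Uniformly Convex Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Liu and Shen on uniform
ball coverings of operator subspaces invariant under near-contractive
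finite-rank projections.
The proof applies the definition of uniform convexity directly to an operator
and its normalized truncation.
It needs no translation estimate for the projections, and it recovers all the
original covering parameters.

Combined with a classical convexity argument, the same method applies to
arbitrary finite-rank operators converging pointwise to the identity.
They need not be projections, and no restriction on their norms is imposed.
\end{abstract}
\maketitle

\section{Introduction}
Following Cheng \cite{Cheng06}, one says that a Banach space \(Z\) has the
ball-covering property (BCP) when countably many balls, none containing the
origin, cover its unit sphere.
The uniform ball-covering property (UBCP) of Luo and Zheng \cite{LZ21} asks in
addition that the balls have bounded radii and miss a fixed neighbourhood of the
origin.
It holds in particular when
\begin{equation}\label{eq:cover}
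    S_Z\subseteq\bigcup_{j\geq1}B(aG_j,a-\delta)
\end{equation}
for some \(G_j\in S_Z\) and \(0<\delta<a\).

For spaces of operators, Liu, Liu, Lu and Zheng \cite{LLLZ22} established the
UBCP of \(\B(E,\ell_p)\) when \(E^*\) is separable and \(1<p<\infty\).
Bao, Liu and Shen \cite{BLS} and Siju and Zheng \cite{SZ26} obtained further
cases from unconditionality assumptions.
Langemets, M\~ottus and Saealle \cite{LMS26} derived the UBCP of \(\B(X,Y^*)\)
from uniform strong exposure.
Mishra, Paul, Sain and Sohel \cite{MPSS26} gave criteria for the BCP of
subspaces that contain every finite-rank operator.

Liu and Shen \cite{LS26} considered closed subspaces \(Z\subseteq\B(E,F)\) which
need not contain every finite-rank operator.
They assumed instead that a sequence \((P_n)\) of finite-rank projections on
\(F\) satisfies
\begin{equation}\label{eq:truncations}
    P_ny\to y\quad(y\in F),\qquad
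    P_nZ\subseteq Z\quad\text{and}\quad P_nZ\text{ is separable}\quad(n\geq1),
\end{equation}
where \(P_nZ=\{P_nT:T\in Z\}\).
For a uniformly convex space \(F\) and \(0<\eta<1\), put
\[
    \delta_F(\eta)=\inf\left\{1-\norm{\frac{x+y}{2}}:
    x,y\in B_F,\ \norm{x-y}\geq\eta\right\}\in(0,1],
\]
and let \(\Lambda_F=1+\frac18\sup_{0<\eta<1}(1-\eta)\delta_F(\eta)\).
We state their main result \cite[Theorem~1.1]{LS26} with the explicit parameters
given by our proof.

\begin{theorem}\label{thm:main}
    Let \(E\) and \(F\) be Banach spaces, with \(F\) separable and uniformly
    convex, and let \(Z\) be a closed linear subspace of \(\B(E,F)\).
    Suppose that \eqref{eq:truncations} holds for finite-rank projections
    \(P_n\) of norm at most \(\lambda\), where \(1\leq\lambda<\Lambda_F\).
    Then \(Z\) admits a covering \eqref{eq:cover} in which every
    \(G_j\in S_Z\) has finite rank.

    More precisely, some \(0<\eta<1\) satisfies \(\lambda<1+\delta_F(\eta)/2\),
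    and for each such \(\eta\) one may take any
    \[a\geq\frac{4}{\delta_F(\eta)}\quad\text{and}\quad 0<\delta<1-\eta.\]
    In particular, every \(0<\delta<1\) can be attained when \(\lambda=1\).
\end{theorem}
These parameters include those of the quantitative version
\cite[Theorem~3.1]{LS26}; see Remark~\ref{rem:parameters}.

The proof in \cite{LS26}, which is the only earlier one we know, has two stages.
The first is a translation estimate \(\norm{P_n-tI_F}\leq\mu<1\) for suitably
chosen \(t\) and \(\mu\).
It applies uniform convexity to \(x\) and \(P_nx/\lambda\), and tracks the errors
made in passing from \(P_nx\) to \(P_nx/\lambda\) and back
\cite[Lemma~2.3]{LS26}.
The second stage rescales the resulting centres to a common norm
\cite[Lemma~2.4]{LS26}.

We avoid both computations by normalizing at the start.
If \(\norm{T}=1\), \(s=\norm{P_nT}>0\) and \(G=P_nT/s\), then \(T\) and \(G\)
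both map \(B_E\) into \(B_F\), and they satisfy the exact identity
\[P_n(T+G)=(1+s)G.\]
By uniform convexity, \(\norm{Gu}\) stays away from \(1\) wherever \(Gu\) is far
from \(Tu\).
This already places \(T\) in the required ball around \(aG\).
Normalized truncations serve as centres in \cite{BLS,LS26} as well, and
\cite{LS26} also applies a projection to a midpoint and distinguishes two cases.
Our contribution is to run this argument on the pair \((T,G)\), where no error
terms arise.

The method also shows that neither the threshold \(\Lambda_F\) nor the
idempotence of the \(P_n\) is needed.
The following extension is not used in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:general}
    Let \(E,F,Z\) be as in Theorem~\ref{thm:main}, and suppose that
    \eqref{eq:truncations} holds for finite-rank operators \(P_n\in\B(F)\).
    Whenever
    \[0<\eta<1,\qquad a\geq\frac{2}{\delta_F(\eta)}
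    \quad\text{and}\quad 0<\delta<1-\eta,\]
    there is a covering \eqref{eq:cover} in which every \(G_j\in S_Z\) has
    finite rank.
\end{theorem}

Section~\ref{sec:midpoint} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:general} proves Theorem~\ref{thm:general} and applies it to
operators with prescribed matrix support.

Our conventions are listed below.
\begin{itemize}
    \item \(\B(E,F)\) consists of the bounded linear maps from \(E\) to \(F\),
        with the operator norm, and \(\B(F)=\B(F,F)\).
    \item We write \(B_Z\) for the closed unit ball of a normed space \(Z\),
        \(S_Z\) for its unit sphere and \(I_Z\) for its identity map.
    \item \(B(z,r)=\{w:\norm{w-z}<r\}\).
\end{itemize}
Scalars may be real or complex, and \(Z\neq\{0\}\) throughout.

\section{Midpoint identities and uniform ball coverings}\label{sec:midpoint}
The geometric part of the proof is the following lemma.

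\begin{lemma}\label{lem:midpoint}
    Let \(F\) be uniformly convex, let \(0<\eta<1\) and \(a\geq2\), and let
    \(T,G\in\B(E,F)\) have norm at most one.
    Suppose that some \(A\in\B(F)\) satisfies
    \[G=A\Bigl(\frac{T+G}{2}\Bigr)\quad\text{and}\quad
    \norm{A}\bigl(1-\delta_F(\eta)\bigr)\leq1-\frac2a.\]
    Then \(\norm{T-aG}\leq a-1+\eta\).
\end{lemma}
\begin{proof}
    For \(u\in B_E\), the vectors \(x=Tu\) and \(y=Gu\) lie in \(B_F\).
    If \(\norm{x-y}<\eta\), then
    \[\norm{x-ay}\leq\norm{x-y}+(a-1)\norm{y}\leq a-1+\eta.\]
    Otherwise \(\norm{(x+y)/2}\leq1-\delta_F(\eta)\).
    Hence \(\norm{y}=\norm{A((x+y)/2)}\leq1-2/a\), and
    \[\norm{x-ay}\leq1+a\norm{y}\leq a-1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Since \(\lambda<\Lambda_F\), some \(0<\eta<1\) satisfies
    \(\lambda<1+\delta_F(\eta)/2\); when \(\lambda=1\), every \(0<\eta<1\) does.
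    We fix such an \(\eta\) and take \(a,\delta\) as in the statement.
    Then \(a\geq4\) and
    \begin{equation}\label{eq:room}
        \lambda\bigl(1-\delta_F(\eta)\bigr)\leq\lambda-\delta_F(\eta)
        <1-\frac{\delta_F(\eta)}{2}\leq1-\frac2a.
    \end{equation}
    Let \((G_j)\) be a dense sequence in the separable set
    \(\bigcup_nS_{P_nZ}\), which consists of finite-rank operators in \(S_Z\).

    We fix \(T\in S_Z\).
    Since \(P_nTu\to Tu\) for all \(u\in E\), we have
    \(\liminf_n\norm{P_nT}\geq1\).
    By the strict inequality in \eqref{eq:room}, we can therefore choose \(n\)
    such that \(s=\norm{P_nT}\) is positive and
    \[\frac{2\lambda}{1+s}\bigl(1-\delta_F(\eta)\bigr)\leq1-\frac2a.\]
    Let \(G=P_nT/s\in S_{P_nZ}\).
    Then \(P_n(T+G)=sG+G\), so Lemma~\ref{lem:midpoint} applies with
    \(A=2P_n/(1+s)\) and gives
    \[\norm{T-aG}\leq a-1+\eta<a-\delta.\]
    Thus \(T\in B(aG_j,a-\delta)\) for every \(G_j\) close enough to \(G\).
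\end{proof}

\begin{remark}\label{rem:parameters}
    In \cite[Theorem~3.1]{LS26}, the parameters are \(a=\lambda/t\) and
    \(0<\delta<(1-\mu)/t\), where
    \[0<\eta<1,\qquad 0<t<\frac{\delta_F(\eta)}{4},\qquad
    \lambda-1<\frac{t(1-\eta)}{2}\quad\text{and}\quad\mu=\lambda-t(1-\eta).\]
    These conditions give \(\lambda<1+\delta_F(\eta)/2\),
    \(a>4/\delta_F(\eta)\) and \(\delta<1-\eta-(\lambda-1)/t\leq1-\eta\).
    Every such choice is therefore allowed in Theorem~\ref{thm:main}.
\end{remark}

\section{Finite-rank approximations of arbitrary norm}\label{sec:general}
Lemma~\ref{lem:midpoint} does not require \(A\) to be a multiple of a projection.
To prove Theorem~\ref{thm:general}, we replace the \(P_n\) by contractions and
then solve the midpoint identity for \(G\).

The first step is classical.
It is a sequential form of Grothendieck's theorem that a reflexive space with the
approximation property has the metric approximation property \cite{Gro55};
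compare Cho and Johnson \cite{CJ85}.
We include a proof, based on Kalton's representation of compact operators as
continuous functions \cite{Kal74}.

\begin{lemma}\label{lem:contractions}
    Let \(F\) be reflexive, and let \(P_n\in\B(F)\) be finite-rank operators
    converging pointwise to \(I_F\).
    Then the linear span of the \(P_n\) contains operators \(A_m\) of norm at
    most one which converge pointwise to \(I_F\).
\end{lemma}
\begin{proof}
    The set \(K=B_F\times B_{F^*}\) is compact in the product of the weak
    topologies.
    We define
    \[g_n(y,f)=\max\{|f(P_ny)|-1,\,0\}\qquad((y,f)\in K).\]
    Each \(g_n\) is continuous because \(P_n\) has finite rank.
    The sequence \((g_n)\) tends to zero pointwise, and it is bounded in
    \(C(K)\) by the uniform boundedness principle.
    By the Riesz representation theorem and dominated convergence, it tends to
    zero weakly in \(C(K)\).
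    For each \(m\), Mazur's theorem gives a finite convex combination with
    \(\sum_{n\geq m}c_{m,n}g_n\leq1/m\) on \(K\).
    Since \(|f(P_ny)|\leq1+g_n(y,f)\), the operator
    \(R_m=\sum_{n\geq m}c_{m,n}P_n\) satisfies
    \[\norm{R_m}\leq1+\frac1m\quad\text{and}\quad
    \norm{R_my-y}\leq\sup_{n\geq m}\norm{P_ny-y}\qquad(y\in F).\]
    We take \(A_m=R_m/(1+1/m)\).
\end{proof}

For a contraction \(A\), the midpoint identity has the solution
\(G=A(2I_F-A)^{-1}T\).
That resolvents share the behaviour of contractive projections on uniformly
convex spaces is a familiar idea from fixed point theory; see Bruck and Reich
\cite{BR77}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
    The linear span \(V\) of \(\bigcup_nP_nZ\) is a separable subspace of \(Z\)
    consisting of finite-rank operators.
    Let \((G_j)\) be dense in \(S_V\).
    Uniformly convex spaces are reflexive by the Milman--Pettis theorem, so
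    Lemma~\ref{lem:contractions} provides contractions \(A_m\) which converge
    pointwise to \(I_F\) and satisfy \(A_mZ\subseteq V\).

    We fix \(T\in S_Z\).
    The map \(H\mapsto A_m(T+H)/2\) sends the complete metric space \(B_Z\) into
    itself and is \(\frac12\)-Lipschitz.
    It has a fixed point \(H_m\), which belongs to \(A_mZ\subseteq V\).
    Since \(a\geq2\) and \(1-\delta_F(\eta)\leq1-2/a\),
    Lemma~\ref{lem:midpoint} gives
    \[\norm{T-aH_m}\leq a-1+\eta.\]
    From \(T-H_m=(T-A_mT)+\frac12A_m(T-H_m)\), we obtain
    \[\norm{Tu-H_mu}\leq2\norm{Tu-A_mTu}\longrightarrow0\qquad(u\in E).\]
    As \(\norm{H_m}\leq1=\norm{T}\), it follows that \(\norm{H_m}\to1\).
    For large \(m\), the operator \(G=H_m/\norm{H_m}\in S_V\) therefore satisfies
    \[\norm{T-aG}\leq a-1+\eta+a\bigl(1-\norm{H_m}\bigr)<a-\delta.\]
    The same strict bound holds for every \(G_j\) close enough to \(G\).
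\end{proof}

\begin{corollary}\label{cor:basis}
    Let \(X\) be a uniformly convex Banach space with a Schauder basis \((e_i)\)
    and coordinate functionals \((e_i^*)\).
    For every nonempty \(\Omega\subseteq\N\times\N\), the space
    \[Z_\Omega=\{T\in\B(X):e_i^*(Te_k)=0\text{ whenever }(i,k)\notin\Omega\}\]
    has the UBCP, with finite-rank centres and the parameters of
    Theorem~\ref{thm:general}.
    These parameters do not depend on the basis constant or on \(\Omega\).
\end{corollary}
\begin{proof}
    The subspace \(Z_\Omega\) is closed and nonzero.
    The basis projections \(P_n\) converge pointwise to \(I_X\), and
    \(P_nZ_\Omega\subseteq Z_\Omega\) because \(e_i^*(P_nTe_k)\) equals either
    \(e_i^*(Te_k)\) or \(0\).
    As \(X\) is separable and reflexive, \(X^*\) is separable.
    Hence so is \(P_nZ_\Omega\subseteq\B(X,P_nX)\cong(X^*)^n\), and
    Theorem~\ref{thm:general} applies with \(E=F=X\).
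\end{proof}

\end{document}
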